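\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wo}{\mathring W^{1,2}(\cO,\mu)}
\newcommand{\dv}{\operatorname{div}_\gamma}

\title[A short proof of maximal $L^2$ regularity]{A short proof of maximal $L^2$
regularity for Dirichlet problems in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a nondegenerate centered Gaussian measure on a Hilbert space and let
$\mathcal L$ be the associated Ornstein--Uhlenbeck operator. Da Prato and Lunardi
proved that the weak solution of $\lambda U-\mathcal LU=F$ in $\cO$, $U=0$ on
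$\partial\cO$, belongs to $W^{2,2}(\cO,\mu)$ for all $F\in L^2(\cO,\mu)$, under a
one-sided curvature bound on the finite dimensional sections of $\partial\cO$. We
give a short analytic proof, under slightly weaker hypotheses. The dimension free
estimate is the divergence theorem for one vector field. The passage to infinite
dimensions uses test functions with compact support, and needs neither stochastic
processes nor measures on path spaces.
\end{abstract}

\maketitle

\section{Introduction}

Second order regularity for elliptic equations in infinitely many variables is
usually obtained from finite dimensional estimates whose constants do not depend on
the dimension. In the presence of a boundary the domain has to be approximated along
with the equation, and one must then show that the limit solves the intended
boundary value problem.

For the Ornstein--Uhlenbeck operator in the whole space, maximal $L^p$ regularity
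follows from Meyer's inequalities, see \cite[Chapter 5]{Bo}. Dirichlet problems with
unbounded drift in open subsets of $\R^n$ were treated in \cite{LMP}, and the Neumann
problem in infinite dimensional convex sets in \cite{Ca}. This paper is about the
theorem of Da Prato and Lunardi \cite[Theorem 4.5]{DL}\footnote{Statements of
\cite{DL} are numbered as in the arXiv version.} on the problem
\begin{equation}\label{problem}
\lambda U-\mathcal LU=F\ \text{ in }\cO,\qquad U=0\ \text{ on }\partial\cO .
\end{equation}
Here $\lambda>0$, $\cO=\{G<0\}$ is an open subset of a separable Hilbert space $X$,
and $\mathcal LU=\frac12\operatorname{Tr}[QD^2U]-\frac12\langle x,DU\rangle$, where
$Q$ is the covariance of a nondegenerate centered Gaussian measure $\mu$. For
$F\in L^2(\cO,\mu)$, the weak solution is the unique $U\in\Wo$ such that
\begin{equation}\label{weak}
\int_X\Big(\lambda U\Phi+\frac12\langle D_HU,D_H\Phi\rangle_H\Big)d\mu
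=\int_{\cO}F\Phi\,d\mu,\qquad\Phi\in\Wo,
\end{equation}
where $H$ is the Cameron--Martin space and $\Wo$ consists of the elements of
$W^{1,2}(X,\mu)$ that vanish a.e.\ outside $\cO$. The theorem says that
$F\mapsto U$ is bounded from $L^2(\cO,\mu)$ to $W^{2,2}(\cO,\mu)$ if $G$ is regular
and the Gaussian mean curvatures of the finite dimensional sections of
$\partial\cO$ obey a uniform one-sided bound. We know of no proof other than the
original one. We keep its two steps, and shorten both.

\medskip
\emph{Step 1.} A dimension free $W^{2,2}$ estimate on the sections of $\cO$.

\smallskip
\emph{Step 2.} Passage to the limit along the cylinders $\cO_n=\{G\circ P_n<0\}$,
where $P_n$ projects on the first $n$ eigenvectors of $Q$.
\medskip

In \cite{DL}, Step 1 combines a localized identity for the differentiated equation,
a boundary computation made with the nearest point projection, and a trace
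inequality. We merge them into the observation that one vector field has
nonpositive normal component on the boundary. The ingredients are not new. The
field is the one behind Reilly's formula \cite{Re}, in its weighted form
\cite{MD,KM}, corrected by the field that underlies the trace inequality
\cite[Lemma 3.4]{DL}.

The main change is in Step 2. The sets $\cO_n$ need not contain $\cO$ or be
contained in it, and the usual cylindrical approximations of a test function in
\eqref{weak} need not vanish on $\partial\cO_n$. For this reason \cite{DL} leaves the
weak formulation. It uses the representation of the Dirichlet semigroup by a killed
process \cite{DL0}, proves weak convergence of laws on $C([0,T];X)$, studies the
Cameron--Martin space of the limit law, and applies an absolute continuity theorem
for images of differentiable measures, in order to discard the paths that touch
$\partial\cO$ without crossing it.

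We stay with \eqref{weak}, and do not project the test functions. A
\emph{compact} subset of $\cO$ lies in $\cO_n$ for all large $n$, so a test function
supported in it is already admissible for the approximating problems. Although
compact sets have empty interior, such functions are dense in $\Wo$
(Lemma \ref{density}). Compactness also does the work in the proof of density: it
turns $D_HG\ne0$ into a uniform lower bound for finitely many derivatives, and then
one integration by parts gives a Hardy inequality at the boundary. After that, the
equation and the second derivatives pass to the limit together by weak convergence.

This is the classical approach to domain perturbation, in the spirit of Mosco
\cite{Mo}, and the use of a Hardy inequality to cut off a boundary layer is standard
in $\R^n$. Compactly supported cutoffs are familiar from Gaussian potential theory
\cite{Su}, and are used for density theorems in \cite{WYZZZ}. The closest result to
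Lemma \ref{density} that we know is due to Addona, Menegatti and Miranda \cite{AMM},
who approximate by Lipschitz functions supported away from the boundary. They assume
that $1/|D_HG|_H$ and $\mathcal LG$ are bounded near $\partial\cO$, which is not
available here.

The only outside results we use are classical elliptic regularity in $\R^n$ and the
calculus rules (S1)--(S3) below. The result is Theorem \ref{main}. In the last
section we check its hypotheses for half-spaces and small balls.

\section{Notation and preliminaries}

Fix an orthonormal basis $(e_k)$ of $X$ with $Qe_k=\lambda_ke_k$ and
$\lambda_1\ge\lambda_2\ge\dots>0$. The vectors $h_k=\lambda_k^{1/2}e_k$ form an
orthonormal basis of $H=Q^{1/2}(X)$. We work in the coordinates
$z_k=\lambda_k^{-1/2}\langle x,e_k\rangle$, and put
\[
\pi_nx=(z_1,\dots,z_n)\in\R^n,\qquad P_nx=\sum_{k\le n}z_kh_k\in X .
\]
The law of $\pi_n$ under $\mu$ is the standard Gaussian measure of $\R^n$. We write
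$\partial_k$ for the derivative along $h_k$, and
$\partial_k^*\Phi=z_k\Phi-\partial_k\Phi$. Then
$2\mathcal L=-\sum_k\partial_k^*\partial_k$, while $D_H$ and $D_H^2$ are represented
by $\nabla=(\partial_k)_k$ and $\nabla^2=(\partial_k\partial_j)_{j,k}$. For vectors
and matrices, $|\cdot|$ is the $\ell^2$ norm of the entries. The operator norm is
$\|\cdot\|_{\rm op}$.

\subsection{$H$-regular functions}

A function $\Theta$ on $X$ is \emph{$H$-Lipschitz} with constant $\ell$ if
$|\Theta(x+h)-\Theta(x)|\le\ell|h|_H$ for all $x\in X$, $h\in H$. For $0<\alpha<1$,
the class $C^{2+\alpha}_{H,loc}(X)$ consists of the continuous functions that are
twice Fr\'echet differentiable along $H$, with second derivative locally
$\alpha$-H\"older continuous along $H$. We use the H\"older condition only to know
that the restrictions to the spaces $P_n(X)$ are of class $C^{2+\alpha}_{loc}$.

\subsection{Sobolev spaces}

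We follow the definitions of \cite{DL}. A function $U\in L^2(\cO,\mu)$ has the weak
derivative $\partial_kU$ in the open set $\cO$ if
\begin{equation}\label{weakder}
\int_{\cO}U\,\partial_k^*\Psi\,d\mu=\int_{\cO}\partial_kU\,\Psi\,d\mu
\end{equation}
for all $\Psi\in C^1_b(\overline\cO)$ that vanish on $\partial\cO$. The spaces
$W^{1,2}(\cO,\mu)$ and $W^{2,2}(\cO,\mu)$ are defined by the finiteness of the squared
norms $\int_{\cO}(U^2+|\nabla U|^2)d\mu$ and
$\int_{\cO}(U^2+|\nabla U|^2+|\nabla^2U|^2)d\mu$. For $\cO=X$ they are the usual
spaces of the Malliavin calculus. We need three standard facts about
$W^{1,2}(X,\mu)$; see \cite[Chapter 5]{Bo} and \cite[Chapter 1]{Nu}.

\begin{itemize}
\item[(S1)] The operator $\partial_k^*:W^{1,2}(X,\mu)\to L^2(X,\mu)$ is bounded, and
$\int_X\partial_k\Phi\,\Psi\,d\mu=\int_X\Phi\,\partial_k^*\Psi\,d\mu$ for all
$\Phi,\Psi\in W^{1,2}(X,\mu)$.
\item[(S2)] A bounded Borel function $\Theta$ that is $H$-Lipschitz with constant
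$\ell$ belongs to $W^{1,2}(X,\mu)$. Its weak derivatives agree a.e.\ with the
pointwise ones, and $|\nabla\Theta|\le\ell$. Multiplication by $\Theta$ preserves
$W^{1,2}(X,\mu)$, and the product rule holds.
\item[(S3)] If $\Phi\in W^{1,2}(X,\mu)$, then $\nabla\Phi=0$ a.e.\ on $\{\Phi=0\}$.
\end{itemize}

\section{Finite-dimensional estimates}

In this section $\gamma$ is the standard Gaussian measure of $\R^n$. We set
\[
\dv Y=\operatorname{div}Y-z\cdot Y,\qquad Av=\dv\nabla v=\Delta v-z\cdot\nabla v ,
\]
so that $A$ corresponds to $2\mathcal L$. Let $O=\{g<0\}$, where
$g\in C^{2+\alpha}_{loc}(\R^n)$ and $\nabla g\neq0$ on $\{g=0\}$. The exterior normal
is $\nu=\nabla g/|\nabla g|$. We assume that, for some $a,b,c\ge0$,
\begin{equation}\label{hypn}
|\nabla g|\le a,\quad\|\nabla^2g\|_{\rm op}\le b\quad\text{in }O,\qquad
\cH[g]:=\frac{\nabla^2g(\nu,\nu)-Ag}{|\nabla g|^2}\le c\quad\text{on }\partial O .
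\end{equation}
Throughout the section, $\|\cdot\|$ is the norm of $L^2(O,\gamma)$.

\begin{Proposition}\label{apriori}
If $v\in C^2(\overline O)\cap C^3(O)$ has bounded support and vanishes on
$\partial O$, then
\[
\|\nabla^2v\|\le\|Av\|+(ca+\sqrt{cb}\,)\,\|\nabla v\| .
\]
\end{Proposition}

\begin{proof}
Consider the vector field
\[
Y=\nabla^2v\,\nabla v-(Av+c\,\nabla g\cdot\nabla v)\,\nabla v .
\]
Since $A\partial_kv=\partial_kAv+\partial_kv$, the third derivatives cancel in its
divergence:
\begin{equation}\label{div}
\dv Y=|\nabla^2v|^2+|\nabla v|^2-(Av)^2
-c\big[(\nabla g\cdot\nabla v)Av+\nabla^2v(\nabla g,\nabla v)
+\nabla^2g(\nabla v,\nabla v)\big].
\end{equation}

Fix a point of $\partial O$. There $\nabla v=\beta\nabla g$ for some number $\beta$.
The function $w=v-\beta g$ vanishes on $\partial O$ and has zero gradient at the
chosen point. Differentiating twice along curves in $\partial O$, we get
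$\nabla^2w(\tau,\tau)=0$ for every tangent vector $\tau$ at that point. Hence
$Aw=\nabla^2w(\nu,\nu)$ there, that is,
$\nabla^2v(\nu,\nu)-Av=\beta|\nabla g|^2\cH[g]$. Consequently
\[
Y\cdot\nu=\beta|\nabla g|\big(\nabla^2v(\nu,\nu)-Av-c\beta|\nabla g|^2\big)
=\beta^2|\nabla g|^3(\cH[g]-c)\le0 .
\]

The field $Y$ is continuous in $\overline O$ and $C^1$ in $O$, its support is
bounded, and \eqref{div} is bounded. So the divergence theorem, applied in
$\{g<-\eps\}$ with $\eps\to0$, gives $\int_O\dv Y\,d\gamma\le0$. Put
$p=\|\nabla^2v\|$, $q=\|Av\|$, $r=\|\nabla v\|$. By \eqref{div} and the
Cauchy--Schwarz inequality,
\[
p^2-q^2\le car(p+q)+cbr^2 .
\]
If $s=p-q-car$ is positive, this yields $s^2\le(p+q)s\le cbr^2$. In any case
$s\le\sqrt{cb}\,r$.
\end{proof}

Let $H^1_0(O,\gamma)$ be the closure of $C_c^\infty(O)$ in $W^{1,2}(\R^n,\gamma)$,
and set
\begin{equation}\label{M}
M=2+\frac{ca+\sqrt{cb}}{\sqrt\lambda}.
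\end{equation}

\begin{Theorem}\label{finite}
For $\lambda>0$ and $f\in C_c^\infty(\R^n)$ there is
$u\in H^1_0(O,\gamma)\cap C^\infty(O)$ such that $\lambda u-\frac12Au=f$ in $O$ and
\[
\lambda\|u\|\le\|f\|,\qquad\sqrt\lambda\,\|\nabla u\|\le\|f\|,\qquad
\|\nabla^2u\|\le M\|f\| .
\]
\end{Theorem}

\begin{proof}
The Lax--Milgram lemma gives a weak solution $u\in H^1_0(O,\gamma)$. The
coefficients and $f$ are smooth and $\partial O$ is locally of class $C^{2+\alpha}$.
By local interior and boundary regularity
\cite[Corollary 8.11, Theorem 8.29, Lemma 6.18]{GT}, $u$ belongs to
$C^\infty(O)\cap C^2(\overline O)$ and vanishes on $\partial O$. Testing with $u$
gives $\lambda\|u\|^2+\frac12\|\nabla u\|^2=\int_Ofu\,d\gamma$, whence
\begin{equation}\label{energy}
\tfrac14\|Au\|^2=\|f-\lambda u\|^2=\|f\|^2-\lambda^2\|u\|^2-\lambda\|\nabla u\|^2 .
\end{equation}
This proves the first two estimates, and $\|Au\|\le2\|f\|$.

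Let $\theta_R(z)=\theta(z/R)$, where $\theta\in C_c^\infty(\R^n)$ equals $1$ near the
origin. The functions $\theta_R-1$, $\nabla\theta_R$ and $A\theta_R$ are bounded
uniformly for $R\ge1$, and tend to $0$ pointwise as $R\to\infty$. Therefore
$\nabla(\theta_Ru)\to\nabla u$ and
$A(\theta_Ru)=\theta_RAu+2\nabla\theta_R\cdot\nabla u+uA\theta_R\to Au$ in
$L^2(O,\gamma)$. Proposition \ref{apriori} for $v=\theta_Ru$ and Fatou's lemma give
the third estimate.
\end{proof}

\section{Approximation by cylindrical functions}

Let $G\in C^{2+\alpha}_{H,loc}(X)$ and $\cO=\{G<0\}$. Define
\[
g_n(z)=G\Big(\sum_{k\le n}z_kh_k\Big),\qquad O_n=\{g_n<0\}\subset\R^n,\qquad
\cO_n=\pi_n^{-1}(O_n)=\{G\circ P_n<0\}.
\]
Our hypotheses are the following.
\begin{itemize}
\item[(H1)] $\nabla G\ne0$ on $\{G=0\}$, and for some $\delta>0$ the functions
$|\nabla G|$ and $\|\nabla^2G\|_{\rm op}$ are bounded on $\{|G|\le\delta\}$.
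\item[(H2)] There is $c\ge0$ such that, for all large $n$, $\nabla g_n\ne0$ and
$\cH[g_n]\le c$ on $\{g_n=0\}$.
\end{itemize}

They follow from the hypotheses of \cite[Theorem 4.5]{DL}. Indeed, it is assumed
there that $P_{k_0}D_HG\neq0$ on $\{G=0\}$ for one fixed $k_0$, which implies both
nonvanishing conditions. The bound on $\nabla^2G$ is required there in the larger
Hilbert--Schmidt norm. The curvature condition is the same, because with
$G_n=G\circ P_n$ we have
\[
\cH[g_n]\circ\pi_n=-2\frac{\mathcal LG_n}{|D_HG_n|_H^2}
+\frac{D_H^2G_n(D_HG_n,D_HG_n)}{|D_HG_n|_H^4}\qquad\text{on }\partial\cO_n .
\]
The continuity of $G$, which we included in the definition of
$C^{2+\alpha}_{H,loc}(X)$, is a tacit assumption of \cite{DL}; it is used, for
instance, in the proof of Proposition 4.3 there.

As in \cite[Lemma 3.1]{DL}, we replace $G$ by $\eta\circ G$, where $\eta$ is smooth
and nondecreasing, $\eta(t)=t$ near $0$, and $\eta'(t)=0$ for $|t|\ge\delta$. This
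changes neither $\cO$ and $O_n$ nor the derivatives of $G$ on $\{G=0\}$. So from now
on $G$ is bounded and
\begin{equation}\label{global}
|\nabla G|\le a,\qquad\|\nabla^2G\|_{\rm op}\le b\qquad\text{in }X
\end{equation}
for some $a,b$. In particular $G$ and $\partial_kG$ are $H$-Lipschitz. Moreover
$\partial_kG$ is continuous on $X$, because by \eqref{global} it is the uniform limit
of the difference quotients of $G$.

Let $\cT$ be the space of the functions $\Phi\in W^{1,2}(X,\mu)$ that vanish a.e.\
outside some compact subset of $\cO$.

\begin{Lemma}\label{density}
The space $\cT$ is dense in $\Wo$.
\end{Lemma}

\begin{proof}
Let $\Phi\in\Wo$. Choose $1\le t_k\to\infty$ with
$\ell^2:=\sum_kt_k\lambda_k<\infty$, and set
$N(x)=(\sum_kt_k\langle x,e_k\rangle^2)^{1/2}\in[0,\infty]$. Then $N<\infty$ a.e.,
the sets $\{N\le R\}$ are compact, and $N(h)\le\ell|h|_H$ for $h\in H$. The functions
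$\Theta_R=\min\{1,(2-N/R)^+\}$ are $H$-Lipschitz with constant $\ell/R$, vanish
outside $\{N\le2R\}$, and tend to $1$ a.e. By (S2), $\Theta_R\Phi\to\Phi$ in
$W^{1,2}(X,\mu)$. We may therefore assume that $\Phi=0$ a.e.\ outside $K\cap\cO$,
where $K\subset X$ is compact.

It remains to remove the boundary layer $S_\eps=K\cap\{-\eps<G<0\}$. By (H1), the
open sets $\{G\ne0\}$ and $\{\partial_kG\ne0\}$, $k\in\N$, cover $K$. Hence there are
$m\in\N$ and $\kappa>0$ such that $G^2+\sum_{k\le m}(\partial_kG)^2\ge2\kappa$ on $K$.
For $\eps^2\le\kappa$ we get
\begin{equation}\label{transversal}
\sum_{k\le m}(\partial_kG)^2\ge\kappa\qquad\text{on }S_\eps .
\end{equation}
Let $w=(G+\eps)^+$. By (S2), $w\Phi$ and $\Phi\,\partial_kG$ belong to
$W^{1,2}(X,\mu)$, and (S1) gives
$\int_X\partial_k(w\Phi)\,\Phi\,\partial_kG\,d\mu
=\int_Xw\Phi\,\partial_k^*(\Phi\,\partial_kG)\,d\mu$.
Since $\partial_kw=\mathbf 1_{\{G>-\eps\}}\partial_kG$ a.e., this reads
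\[
\int_{S_\eps}\Phi^2(\partial_kG)^2d\mu
=\int_{S_\eps}w\,\Phi\,\big[(z_k\partial_kG-\partial_k^2G)\,\Phi
-2\,\partial_kG\,\partial_k\Phi\big]\,d\mu .
\]
On $S_\eps$ we have $0\le w\le\eps$, and $z_1,\dots,z_m$ are bounded on $K$. Summing
over $k\le m$ and using \eqref{global}, \eqref{transversal} and the Cauchy--Schwarz
inequality, we obtain the Hardy inequality
\begin{equation}\label{hardy}
\|\Phi\|_{L^2(S_\eps,\mu)}\le C\eps\,\omega(\eps),\qquad
\omega(\eps):=\big\||\Phi|+|\nabla\Phi|\big\|_{L^2(S_\eps,\mu)},
\end{equation}
with $C$ independent of $\eps$. The sets $S_\eps$ decrease to the empty set as
$\eps\to0$, so $\omega(\eps)\to0$.

Now let $\zeta=\min\{1,2w/\eps\}$, so that $|\nabla\zeta|\le2a/\eps$. The function
$(1-\zeta)\Phi$ vanishes a.e.\ outside the compact set $K\cap\{G\le-\eps/2\}$, hence
it belongs to $\cT$. The remainder $\zeta\Phi$ vanishes a.e.\ outside $S_\eps$, and so
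does its gradient, by (S3). Thus, by \eqref{hardy},
\[
\|\zeta\Phi\|_{W^{1,2}(X,\mu)}\le\omega(\eps)+\frac{2a}{\eps}\|\Phi\|_{L^2(S_\eps,\mu)}
\le(1+2aC)\,\omega(\eps)\to0 .\qedhere
\]
\end{proof}

We can now state and prove the main result.

\begin{Theorem}\label{main}
Let $G\in C^{2+\alpha}_{H,loc}(X)$ satisfy {\rm(H1)} and {\rm(H2)}, let
$\cO=\{G<0\}$ and $\lambda>0$. For every $F\in L^2(\cO,\mu)$ the weak solution $U$ of
\eqref{problem} belongs to $W^{2,2}(\cO,\mu)$, and
\[
\|U\|_{W^{2,2}(\cO,\mu)}^2\le\big(\lambda^{-2}+\lambda^{-1}+M^2\big)
\|F\|_{L^2(\cO,\mu)}^2 ,
\]
where $M$ is given by \eqref{M}, with $a,b$ from \eqref{global} and $c$ from
{\rm(H2)}.
\end{Theorem}

\begin{proof}
\emph{First step: weak limits.}
Extend $F$ by zero, and choose $f_n\in C_c^\infty(\R^n)$ such that
$F_n:=f_n\circ\pi_n\to F$ in $L^2(X,\mu)$. (Approximate the conditional expectations
of $F$ given $\pi_n$.) For large $n$ the function $g_n$ satisfies \eqref{hypn}. Let
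$u_n$ be given by Theorem \ref{finite} for $O_n$ and $f_n$, and define
\[
U_n=u_n\circ\pi_n,\quad B_n=(\nabla^2u_n)\circ\pi_n\quad\text{in }\cO_n,\qquad
U_n=0,\quad B_n=0\quad\text{outside }\cO_n .
\]
We view $B_n$ as an infinite matrix by adding zero entries. Since
$u_n\in H^1_0(O_n,\gamma)$, we have $U_n\in W^{1,2}(X,\mu)$. By Theorem \ref{finite},
along a subsequence $U_n$ converges weakly to some $V$ in $W^{1,2}(X,\mu)$, and $B_n$
converges weakly to some $B$ in $L^2(X,\mu;\ell^2(\N^2))$. The limits satisfy
\begin{equation}\label{bounds}
\int_X\big(V^2+|\nabla V|^2+|B|^2\big)d\mu
\le\big(\lambda^{-2}+\lambda^{-1}+M^2\big)\|F\|_{L^2(\cO,\mu)}^2 .
\end{equation}

\emph{Second step: the boundary condition.}
If $x_j\to x$ in $X$ and $n_j\to\infty$, then $P_{n_j}x_j\to x$. As $G$ is
continuous, it follows that
\begin{equation}\label{uniform}
G\circ P_n\to G\quad\text{uniformly on compact subsets of }X .
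\end{equation}
So a compact subset of $\{G>0\}$ is disjoint from $\cO_n$ for large $n$, and $V=0$
a.e.\ on it. By inner regularity, $V=0$ a.e.\ on $\{G>0\}$. The set $\{G=0\}$ is
negligible, because $\nabla G$ vanishes a.e.\ on it by (S3), and nowhere on it by
(H1). Hence $V\in\Wo$.

\emph{Third step: the equation and the second derivatives.}
Let $\Phi\in\cT$ vanish a.e.\ outside the compact set $K\subset\cO$. By (S3), so does
$\nabla\Phi$. For large $n$, \eqref{uniform} shows that $\pi_n(K)$ is a compact subset
of $O_n$. Near $K$, then, $U_n$ coincides with the smooth cylindrical function
$(\chi u_n)\circ\pi_n$, where $\chi\in C_c^\infty(O_n)$ equals $1$ near $\pi_n(K)$.
Applying (S1) to $\Phi$ and the first derivatives of this function, and recalling
that $\lambda u_n-\frac12Au_n=f_n$, we find for all $j,k$
\[
\int_X\Big(\lambda U_n\Phi+\frac12\nabla U_n\cdot\nabla\Phi\Big)d\mu
=\int_XF_n\Phi\,d\mu,\qquad
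\int_X\partial_jU_n\,\partial_k^*\Phi\,d\mu=\int_X(B_n)_{jk}\,\Phi\,d\mu .
\]
Letting $n\to\infty$ along the subsequence,
\begin{equation}\label{limit}
\int_X\Big(\lambda V\Phi+\frac12\nabla V\cdot\nabla\Phi\Big)d\mu
=\int_XF\Phi\,d\mu,\qquad
\int_X\partial_jV\,\partial_k^*\Phi\,d\mu=\int_XB_{jk}\,\Phi\,d\mu .
\end{equation}
All four integrals are continuous functionals of $\Phi\in W^{1,2}(X,\mu)$. By Lemma
\ref{density}, \eqref{limit} holds for every $\Phi\in\Wo$. The first identity is
\eqref{weak}, so $V=U$.

Finally, let $\Psi\in C^1_b(\overline\cO)$ vanish on $\partial\cO$. Its extension by
zero is bounded and Lipschitz on $X$, as one sees by the mean value theorem along
segments. By (S2) it belongs to $\Wo$. So (S1) and the second identity in
\eqref{limit} show that $\partial_jV$ and $B_{jk}$ are the first and second weak
derivatives of $U$ in $\cO$, in the sense of \eqref{weakder}. The estimate follows
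from \eqref{bounds}.
\end{proof}

\section{Examples}

Both examples, and the condition on the radius, are taken from \cite[Section 5]{DL}.
In both, (H1) is immediate.

\medskip
\noindent\emph{1. Half-spaces.} Let $G(x)=\langle x,y\rangle-t$ with $y\ne0$. For
large $n$ we have $\cH[g_n]=t/\|Q^{1/2}P_ny\|^2$ on $\{g_n=0\}$. This is bounded as
$n\to\infty$, so (H2) holds.

\medskip
\noindent\emph{2. Balls.} Let $G(x)=\|x-x^0\|^2-r^2$ with $r>0$. For large $n$, at
the points $x\in P_n(X)$ where $G(x)=0$ we have $0<\|x-P_nx^0\|\le r$. There
$\nabla g_n\ne0$ and
\[
\nabla^2g_n(\nu,\nu)-Ag_n\le2\lambda_1-2\sum_{k\le n}\lambda_k+2\langle x,x-P_nx^0\rangle
\le2r(r+\|x^0\|)-2\sum_{k=2}^n\lambda_k .
\]
If $r(r+\|x^0\|)<\sum_{k\ge2}\lambda_k$, then (H2) holds with $c=0$, and Theorem
\ref{main} applies with $M=2$. Here it matters that we do not require a fixed index
$k_0$: for every $k$, the vector $P_kD_HG$ vanishes at the boundary point
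$x^0+re_{k+1}$.

\end{document}
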